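\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{Boundary H\"{o}lder Regularity for Elliptic Equations from a Single Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise boundary H\"{o}lder regularity obtained by Lian, Zhang, Li and Hong for the Poisson equation, linear equations in divergence form, fully nonlinear equations, the $p$-Laplace equation and the fractional Laplace equation. If the estimate fails, a multiple of $(|x|^2+\varepsilon^2)^{\beta/2}$ touches the solution, and the contact point singles out one scale. For the local equations, the weak maximum principle leads to a contradiction at that scale. For the fractional Laplacian, it is enough to evaluate the equation at the contact point. The proof uses no induction over scales, no solvability theory for auxiliary problems, no strong maximum principle and no Harnack inequality.
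\end{abstract}

\end{frontmatter}

\section{Introduction}\label{S1}

Let $\Omega\subset R^n$ ($n\geq2$) be a bounded domain and let $u$ solve an elliptic equation in $\Omega$. How fast $u$ approaches its value at a boundary point depends on the size of $\Omega^c$ near that point. For equations in divergence form, this size is measured by capacity, following Wiener \cite{Wiener}, and the corresponding decay estimates are due to Maz'ya \cite{Mazya} and Gariepy and Ziemer \cite{GZ}. For equations in non-divergence form, H\"{o}lder continuity holds under an exterior cone condition \cite{Miller} or an exterior measure condition \cite{CS}. For nonlocal equations, see \cite{Bogdan,KKP}.

Lian, Zhang, Li and Hong \cite{LZLH} proved the boundary H\"{o}lder regularity for all these types of equations under simple geometric conditions. In the local case, $\Omega^c$ only has to contain a fixed portion of each sphere in a shrinking sequence. Their proof is an induction over the spheres, with auxiliary Dirichlet problems solved at every step. The decay of the auxiliary solutions comes from the global H\"{o}lder estimate and the Harnack inequality in the divergence case, and from the strong maximum principle in the nonlinear cases. The fractional case requires a recursive sequence of majorants in $R^n$ and a comparison of Poisson kernels at different scales. Recent related results rest on the boundary De Giorgi--Moser estimate \cite{GWZ}, on iterating the weak Harnack inequality \cite{Hara}, or on the extension problem for the fractional Laplacian \cite{Li}.

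The purpose of this paper is to prove the H\"{o}lder estimates of \cite[Section 3]{LZLH} without these tools. From elliptic theory we use the Poisson integral for $\Delta$, Weyl's lemma for $\Delta$ and $(-\Delta)^{s/2}$, and weak maximum principles. The last are the ones which serve in \cite{LZLH} to compare solutions and to dispose of the right-hand side. The hypotheses are the same or weaker, and the constants depend on fewer parameters. In the fractional estimate we correct one norm, in agreement with the proof in \cite{LZLH} (see Remark \ref{r-norm}).

The idea is as follows. Suppose that $u(0)=0$ and that $u\leq A|x|^\beta$ fails. Then $K(|x|^2+\varepsilon^2)^{\beta/2}$ touches $u$ from above at some point $x_0$, with $K>A$. For small $\beta$, this function is almost constant at the scale of $x_0$, so $x_0$ is almost an interior maximum point. On the nearby part of $\partial\Omega$, however, $u$ is smaller by a factor of about $2$. For local equations, we rule this out by one comparison with an explicit function. For the fractional Laplacian, the touching is global and controls all the tails at once.

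Several of the devices are borrowed. Working at the maximum point of a weighted quotient is the method of Cho and Safonov \cite{CS}, who combine it with growth lemmas in the sense of Landis \cite{Landis}. In the divergence case we follow the two-step pattern of De Giorgi \cite{DG} and use Moser's logarithmic test function \cite{Moser}. Our barrier is Hopf's exponential, built on a paraboloid. Evaluating a nonlocal operator at a contact point is the technique of Silvestre \cite{Silvestre}, and small powers of the distance are known to be nonlocal barriers in Lipschitz domains \cite{FR}. For the Laplace equation, the last step is the Poisson integral bound of \cite{LZLH}. Our contribution is the short proof which these devices give together.

Section \ref{S2} recalls the geometric conditions, and Section \ref{S3} proves the boundary H\"{o}lder regularity. Section \ref{S4} is an independent complement, in which the solvability result of \cite{LZLH} is obtained from an explicit barrier.

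\section{Geometric conditions}\label{S2}

The conditions below are those of \cite{LZLH}, stated at the point $0\in\partial\Omega$. We write $B_r=B(0,r)$, and $U_r=U\cap B_r$ for any set $U$.

\begin{definition}
A sequence $\{r_k\}_{k=0}^\infty$ with $r_0=1$ is \emph{quasi-geometric} if $\tau_1\leq r_{k+1}/r_k\leq\tau_2$ for all $k$, where $0<\tau_1<\tau_2<1$.
\end{definition}

By taking the first $k$ with $r_k\leq t$, we see that
\begin{equation}\label{e-scale}
\text{for every } 0<t\leq1 \text{ there is } k \text{ such that } \tau_1t\leq r_k\leq t.
\end{equation}
In each condition, $\{r_k\}$ is some quasi-geometric sequence and $0<\nu<1$.

\begin{condition}[\textbf{H1}]
$H^{n-1}(\partial B_{r_k}\cap\Omega^c)\geq\nu r_k^{n-1}$ for all $k\geq0$.
\end{condition}

\begin{condition}[\textbf{H2}]
For all $k\geq0$ there is $\xi_k\in\partial B_{r_k}$ with $\partial B_{r_k}\cap B(\xi_k,\nu r_k)\subset\Omega^c$.
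\end{condition}

\begin{condition}[\textbf{H3}]
$|(B_{r_k}\setminus B_{r_{k+1}})\cap\Omega^c|\geq\nu r_k^n$ for all $k\geq0$.
\end{condition}

\begin{condition}[\textbf{H4}]
$\sum_{k=0}^\infty r_k^{1-n}H^{n-1}(\partial B_{r_k}\cap\Omega^c)=+\infty$.
\end{condition}

\begin{remark}
(H2) implies (H1), with $c(n)\nu^{n-1}$ in place of $\nu$. Both allow $\Omega^c$ to have zero Lebesgue measure near $0$.
\end{remark}

\section{Boundary H\"{o}lder regularity}\label{S3}

As in \cite{LZLH}, all solutions in this section belong to $C(\bar\Omega)$. The Dirichlet datum $g$ is $C^\alpha$ at $0$, and $[g]$ denotes the least constant such that $|g(x)-g(0)|\leq[g]|x|^\alpha$ at all points of $B_1$ where $g$ is defined. For the local equations, $u=g$ on $\partial\Omega$, and we prove that
\begin{equation}\label{e-main}
|u(x)-u(0)|\leq\Big(2\|u-u(0)\|_{L^\infty(\Omega_1)}+2[g]+C\|f\|_{L^q(\Omega_1)}\Big)|x|^\beta,\quad\forall~x\in\Omega_1,
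\end{equation}
where $f$ is the right-hand side. The first term in the bracket is at most $4\|u\|_{L^\infty(\Omega_1)}$.

All five equations are treated by means of the following observation.

\begin{lemma}\label{l-touch}
Let $u\in C(\overline{\Omega_1})$, $\beta>0$, $A>0$ and $u\leq A/2$. Suppose that $u(x)>A|x|^\beta$ for some $x\in\Omega_1$. Then there are $\varepsilon>0$, $K>A$ and $x_0\in\overline{\Omega_1}$ such that, with
\begin{equation*}
\Phi(x)=(|x|^2+\varepsilon^2)^{\beta/2},\qquad\rho=(|x_0|^2+\varepsilon^2)^{1/2},
\end{equation*}
we have $u\leq K\Phi$ in $\overline{\Omega_1}$, $u(x_0)=K\Phi(x_0)=K\rho^\beta$ and $\rho^\beta<1/2$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, the maximum $K$ of $u/\Phi$ over $\overline{\Omega_1}$ exceeds $A$. Let $x_0$ be a maximum point. Then $K\rho^\beta=u(x_0)<K/2$.
\end{proof}

For the local equations, we rescale to a sphere $\partial B_{r_k}$ of radius comparable to $\rho$.

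\begin{lemma}\label{l-scale}
Let $0<\theta\leq1/2$, $0<\delta<1/2$ and $C>0$. Define $\beta_0\in(0,1)$ by
\begin{equation*}
(\theta\tau_1/3)^{\beta_0}=1-\delta.
\end{equation*}
Suppose that \eqref{e-main} fails for some $0<\beta\leq\min(\beta_0,\alpha,2-n/q)$. Then there are $r=r_k$ and $m\neq0$ such that
\begin{equation*}
D=\Omega/r,\qquad h(y)=1-\frac{u(ry)-u(0)}{m},\qquad\tilde f(y)=-\frac{r^2f(ry)}{m}
\end{equation*}
satisfy $\|\tilde f\|_{L^q(D_2)}\leq1/C$ and
\begin{equation}\label{e-h}
h\geq0~\text{ in }\bar D\cap\bar B_2,\qquad h\geq\tfrac12~\text{ on }\partial D\cap\bar B_2,\qquad h(y_0)\leq\delta
\end{equation}
for some $y_0\in D$ with $|y_0|\leq\theta$.
\end{lemma}

\begin{proof}
Let $A$ be the bracket in \eqref{e-main}. It is positive, since $u$ is not constant in $\Omega_1$. After subtracting $u(0)$ and possibly changing signs, we may assume that $u(0)=0$ and that Lemma \ref{l-touch} applies. From $\rho^\beta<1/2<(\theta\tau_1/3)^\beta$ we get $\rho<\theta\tau_1/3$. Hence \eqref{e-scale} gives $r=r_k$ with
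\begin{equation*}
\rho/\theta\leq r\leq\rho/(\theta\tau_1)<1/3.
\end{equation*}
Put $m=K(3r)^\beta$ and $y_0=x_0/r$. Since $\varepsilon\leq r$, we have $u\leq K\Phi\leq m$ in $\bar\Omega\cap\bar B_{2r}$. On $\partial\Omega\cap\bar B_{2r}$, we have $u\leq[g](2r)^\beta\leq m/2$. Next, $h(y_0)=1-(\rho/(3r))^\beta\leq\delta$, and in particular $y_0\notin\partial D$. Finally,
$\|\tilde f\|_{L^q(D_2)}\leq r^{2-n/q-\beta}\|f\|_{L^q(\Omega_1)}/A\leq1/C$.
\end{proof}

The function $h$ solves in $D$ an equation of the same class as $u$, with right-hand side $\tilde f$. To prove \eqref{e-main}, it thus suffices to choose $\theta$, $\delta$ and $C$ so that \eqref{e-h} is impossible. The geometric condition is needed only on the sphere $\partial B_r$, which has become $\partial B_1$. We start with the Poisson equation.

\begin{theorem}\label{t-Poi}
Assume (H1). Let $\Delta u=f$ in $\Omega$ in the sense of distributions, where $f\in L^q(\Omega)$ and $q>n/2$. Then \eqref{e-main} holds with $\beta=\min(\beta_0,\alpha,2-n/q)$, where $\beta_0=\beta_0(n,\tau_1,\nu)$ and $C=C(n,\nu,q)$.
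\end{theorem}

\begin{proof}
Suppose not, and apply Lemma \ref{l-scale} with $\theta=1/2$. Let $P$ be the Newtonian potential with $\Delta P=\tilde f\chi_{D_2}$. By H\"{o}lder's inequality, $P$ is continuous, and $|P|\leq\delta$ in $B_2$ if $C=C(n,q,\delta)$ is large. Set $H=\min(h-P+2\delta,1/2)$ in $D_2$ and $H=1/2$ in $B_2\setminus D$. By \eqref{e-h}, $H\geq0$, and $H\equiv1/2$ near $\partial D\cap B_2$. So $H$ is superharmonic in $B_2$ and dominates its Poisson integral in $B_1$:
\begin{equation*}
4\delta\geq H(y_0)\geq c(n)\int_{\partial B_1}H\geq c(n)\nu/2.
\end{equation*}
This is false for small $\delta=\delta(n,\nu)$.
\end{proof}

\begin{remark}
This proves \cite[Theorem 3.3]{LZLH}. If $f=0$, $0\leq u\leq1$ and $g=0$ in $B_1$, then \eqref{e-main} gives $u\leq2|x|^{\beta_0}$, which is \cite[Theorem 3.1]{LZLH}.
\end{remark}

Next, let $a=(a^{ij})$ be measurable, with $a\xi\cdot\xi\geq\lambda|\xi|^2$ and $|a\xi|\leq\Lambda|\xi|$. We use the weak maximum principle in the following form. If $E$ is a bounded open set, $q>n/2$, and $z\in W^{1,2}(E)\cap C(\bar E)$ vanishes on $\partial E$ and solves $\dv(a\nabla z)=f_0+\dv F$ in $E$, then
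\begin{equation}\label{e-wmp}
\sup_Ez\leq C(n,\lambda,q)\Big(|E|^{1/n}\|F\|_{L^\infty(E)}+|E|^{2/n-1/q}\|f_0\|_{L^q(E)}\Big).
\end{equation}
This is \cite[Theorem 8.16]{GT} after a dilation which makes $|E|=1$.

\begin{theorem}\label{t-div}
Assume (H1) or (H2). Let $u$ be a weak solution of $\dv(a\nabla u)=f$ in $\Omega$, where $f\in L^q(\Omega)$ and $q>n/2$. Then \eqref{e-main} holds with $\beta=\min(\beta_0,\alpha,2-n/q)$, where $\beta_0=\beta_0(n,\lambda,\Lambda,\tau_1,\nu,q)$ and $C=C(n,\lambda,\Lambda,\nu,q)$.
\end{theorem}

\begin{proof}
We may assume (H1). Suppose that \eqref{e-main} fails, and apply Lemma \ref{l-scale} with $\theta=1/2$, $\delta<1/10$ and $C=1/\delta$. We keep the letter $a$ for the rescaled coefficients. The constants $c,C_1,C_2$ below depend only on $n,\lambda,\Lambda,\nu$ and $q$.

First, $h$ is small on a set of definite measure. Let $z=4\delta(1-|y|^2)-h$ and $E=\{y\in D_2:z>0\}$. By \eqref{e-h}, $E\subset B_1$, $\bar E\subset D$ and $z(y_0)\geq2\delta$. Also $z=0$ on $\partial E$ and $\dv(a\nabla z)=-\tilde f-\dv(8\delta\,ay)$. After division by $\delta$, \eqref{e-wmp} gives
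\begin{equation*}
2\leq C(n,\lambda,q)\big(8\Lambda|E|^{1/n}+|E|^{2/n-1/q}\big).
\end{equation*}
Hence $|E|\geq c>0$.

Second, let $w=(-\log(2h+2\delta))^+$ in $D_2$ and $w=0$ in $B_2\setminus D$. It vanishes near $\partial D\cap B_2$, so it is continuous and belongs to $W^{1,2}_{loc}(B_2)$. Fix $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_1$. The function $\eta^2((h+\delta)^{-1}-2)^+$ has compact support in $D_2$. Testing the equation for $h$ with it, we get
\begin{equation*}
\lambda\int\eta^2|\nabla w|^2\leq2\Lambda\int\eta|\nabla\eta||\nabla w|+\delta^{-1}\|\tilde f\|_{L^1(D_2)}.
\end{equation*}
Thus $\|\nabla w\|_{L^2(B_1)}\leq C_1$. If $\bar w$ is the mean of $w$ over $B_1$, the Poincar\'{e} and trace inequalities give
\begin{equation*}
\|w-\bar w\|_{L^2(B_1)}+\|w-\bar w\|_{L^2(\partial B_1)}\leq C(n)C_1.
\end{equation*}
By (H1), the second term is at least $\sqrt\nu\,\bar w$. Therefore $\|w\|_{L^2(B_1)}\leq C_2$. Since $h<4\delta$ in $E$, it follows that $\sqrt c\,\log(1/(10\delta))\leq C_2$. This is false for small $\delta$.
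\end{proof}

\begin{remark}
Under (H2), this is \cite[Theorem 3.6]{LZLH}. That (H1) suffices can also be deduced from the capacitary estimates of \cite{Mazya,GZ}.
\end{remark}

For the two nonlinear equations, one explicit barrier is enough. Let $M^\pm$ be the Pucci operators with constants $\lambda$ and $\Lambda$.

\begin{lemma}\label{l-barrier}
Let $e\in\partial B_1$. There is $\varphi\in C^\infty(R^n)$ with $\nabla\varphi\neq0$ and $M^-(D^2\varphi)>0$ everywhere, such that
\begin{equation*}
\varphi\leq\tfrac12~\text{ in }\bar B_1,\qquad\varphi\leq0~\text{ on }\partial B_1\setminus B(e,\nu),\qquad\varphi\geq\mu~\text{ in }\bar B_{\nu/4},
\end{equation*}
where $\mu=\mu(n,\lambda,\Lambda,\nu)\in(0,1/2)$.
\end{lemma}

\begin{proof}
By rotation, let $e=e_n$. Write $y=(y',y_n)$ and set
\begin{equation*}
\psi=y_n+\frac12-\frac{3|y'|^2}{\nu^2},\qquad\varphi=\frac{\exp(N\psi)-1}{2\exp(2N)},\qquad N=\frac{6n\Lambda}{\lambda\nu^2}.
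\end{equation*}
Then $|\nabla\psi|\geq1$, $D^2\varphi$ is a positive multiple of $N\nabla\psi\otimes\nabla\psi+D^2\psi$, and
\begin{equation*}
M^-(N\nabla\psi\otimes\nabla\psi+D^2\psi)\geq N\lambda-6(n-1)\Lambda/\nu^2>0.
\end{equation*}
We have $\psi\leq3/2$ in $\bar B_1$ and $\psi\geq1/16$ in $\bar B_{\nu/4}$, which gives the first and third bounds. If $|y|=1$ and $\psi(y)>0$, then $y_n>-1/2$ and $|y'|^2<\nu^2/2$. This forces $y_n>0$, and so $|y-e|^2=2(1-y_n)\leq2|y'|^2<\nu^2$.
\end{proof}

Under (H2), we apply Lemma \ref{l-scale} with $\theta=\nu/4$ and $\delta=\mu/2$, and take $e=\xi_k/r_k$. Every point of $\partial D_1$ lies in $\partial D\cap\bar B_1$ or in $\partial B_1\setminus B(e,\nu)$. So if \eqref{e-main} fails, then \eqref{e-h} gives
\begin{equation}\label{e-contra}
h-\varphi\geq0~\text{ on }\partial D_1,\qquad(h-\varphi)(y_0)\leq-\mu/2.
\end{equation}

Recall that $u\in S(\lambda,\Lambda,f)$ means $M^-(D^2u)\leq f\leq M^+(D^2u)$ in the viscosity sense \cite{CC}, or in the $L^n$-viscosity sense \cite{CCKS} if $f$ is merely measurable. The Alexandrov--Bakel'man--Pucci maximum principle (\cite[Theorem 3.6]{CC}, \cite[Proposition 3.3]{CCKS}) states that if $U\subset B_1$ is open, $z\in C(\bar U)$, $M^-(D^2z)\leq|f_0|$ in $U$ and $z\geq0$ on $\partial U$, then $z\geq-C_0\|f_0\|_{L^n(U)}$, where $C_0=C_0(n,\lambda,\Lambda)$.

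\begin{theorem}\label{t-full}
Assume (H2). Let $u\in S(\lambda,\Lambda,f)$ in $\Omega$, where $f\in L^n(\Omega)$. Then \eqref{e-main} holds with $q=n$ and $\beta=\min(\beta_0,\alpha)$, where $\beta_0=\beta_0(n,\lambda,\Lambda,\tau_1,\nu)$ and $C=C(n,\lambda,\Lambda,\nu)$.
\end{theorem}

\begin{proof}
Take $C=4C_0/\mu$ and suppose that \eqref{e-main} fails. Since $M^-$ is superadditive and $\varphi$ is smooth with $M^-(D^2\varphi)>0$, we have $M^-(D^2(h-\varphi))\leq|\tilde f|$ in $D_1$. Hence $h-\varphi\geq-C_0/C=-\mu/4$ in $D_1$, contrary to \eqref{e-contra}.
\end{proof}

\begin{theorem}\label{t-p}
Assume (H2). Let $u$ be a weak solution of $\dv(|\nabla u|^{p-2}\nabla u)=0$ in $\Omega$, where $1<p<\infty$. Then \eqref{e-main} holds with $f=0$ and $\beta=\min(\beta_0,\alpha)$, where $\beta_0=\beta_0(n,p,\tau_1,\nu)$.
\end{theorem}

\begin{proof}
Take $\lambda=\min(1,p-1)$, $\Lambda=\max(1,p-1)$ and $q=n$, and suppose that \eqref{e-main} fails. With $\xi=\nabla\varphi/|\nabla\varphi|$,
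\begin{equation*}
|\nabla\varphi|^{2-p}\dv(|\nabla\varphi|^{p-2}\nabla\varphi)=\mathrm{tr}\big((I+(p-2)\xi\otimes\xi)D^2\varphi\big)\geq M^-(D^2\varphi)>0.
\end{equation*}
So $\varphi$ is a subsolution which lies below the solution $h$ on $\partial D_1$. The weak comparison principle (test with $(\varphi-h-t)^+$, $t>0$) gives $\varphi\leq h$ in $D_1$, contrary to \eqref{e-contra}.
\end{proof}

\begin{remark}
These are \cite[Theorems 3.8 and 3.9]{LZLH}. In the latter, the constant $8$ is replaced by $4$.
\end{remark}

We turn to the fractional Laplacian $(-\Delta)^{s/2}$, where $0<s<2$. By Weyl's lemma (\cite[Section 3]{BB}; see also \cite{CCLP}), if $v\in L^\infty(R^n)$ and $(-\Delta)^{s/2}v=0$ in an open set in the sense of distributions, then $v$ is smooth there. At each point $x$ of that set we then have
\begin{equation*}
Iv(x):=\int_{R^n}\frac{v(x+z)+v(x-z)-2v(x)}{2|z|^{n+s}}\,dz=0.
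\end{equation*}

\begin{theorem}\label{t-frac}
Assume (H3). Let $(-\Delta)^{s/2}u=f$ in $\Omega$ in the sense of distributions and $u=g$ in $\Omega^c$, where $f\in L^q(\Omega)$, $q>n/s$ and $g$ is bounded. Then
\begin{equation*}
|u(x)-u(0)|\leq C\Big(\|u\|_{L^\infty(\Omega)}+\|g\|_{L^\infty(\Omega^c)}+[g]+\|f\|_{L^q(\Omega_1)}\Big)|x|^\beta,\quad\forall~x\in\Omega_1,
\end{equation*}
with $\beta=\min(\beta_0,\alpha,s-n/q)$, where $\beta_0=\beta_0(n,s,\tau_1,\nu)$ and $C=C(n,s,q)$.
\end{theorem}

\begin{proof}
By dominated convergence, we can fix $0<\beta_0\leq s/4$ such that
\begin{equation}\label{e-J}
J:=\int_{R^n}\frac{(1+|z|^2)^{\beta_0/2}-1}{|z|^{n+s}}\,dz<\frac{\nu\tau_1^{n+1}}{2^{n+s+1}}.
\end{equation}

We first remove $f$. Let $P=c(n,s)|\cdot|^{s-n}*(f\chi_{\Omega_1})$ be the Riesz potential, so that $(-\Delta)^{s/2}P=f$ in $\Omega_1$. Put $\gamma=\min(s-n/q,1/2)\geq\beta$, and define $\ell\leq q$ by $s-n/\ell=\gamma$. Since $0<\gamma<1$, the $L^{\ell'}(R^n)$ norm of $|x-\cdot|^{s-n}-|x'-\cdot|^{s-n}$ is finite, and by scaling it equals $C|x-x'|^\gamma$. H\"{o}lder's inequality then gives $\|P\|_{C^\gamma(R^n)}\leq C\|f\|_{L^q(\Omega_1)}$. Hence $v=u-u(0)-P+P(0)$ satisfies
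\begin{equation*}
Iv=0~\text{ in }\Omega_1,\qquad|v|\leq M~\text{ in }R^n,\qquad|v(x)|\leq M|x|^\beta~\text{ for }x\notin\Omega_1,
\end{equation*}
where $M$ is $C(n,s,q)$ times the bracket in the theorem. It suffices to show that $|v(x)|\leq2M|x|^\beta$ in $\Omega_1$.

Suppose not. After a possible change of sign, Lemma \ref{l-touch} applies to $v$ with $A=2M$. The function $H=\Phi-v/K$ is nonnegative in $R^n$, vanishes at $x_0$, and is at least $\Phi/2$ outside $\Omega_1$. So $x_0\in\Omega_1$ and $IH(x_0)=I\Phi(x_0)$. By the concavity of $t\mapsto t^{\beta/2}$,
\begin{equation*}
\Phi(x_0+z)+\Phi(x_0-z)\leq2(\rho^2+|z|^2)^{\beta/2}.
\end{equation*}
Therefore
\begin{equation}\label{e-upper}
\int_{R^n}\frac{H(x)}{|x-x_0|^{n+s}}\,dx=IH(x_0)=I\Phi(x_0)\leq J\rho^{\beta-s}.
\end{equation}
Since $\rho<1$, \eqref{e-scale} gives $k$ with $\tau_1\rho\leq r_k\leq\rho$. By (H3), the set $(B_{r_k}\setminus B_{r_{k+1}})\cap\Omega^c$ has measure at least $\nu(\tau_1\rho)^n$. On this set, $|x-x_0|\leq2\rho$ and $H\geq(\tau_1^2\rho)^\beta/2\geq\tau_1\rho^\beta/2$. Thus the left side of \eqref{e-upper} is at least $2^{-n-s-1}\nu\tau_1^{n+1}\rho^{\beta-s}$, contrary to \eqref{e-J}.
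\end{proof}

\begin{remark}\label{r-norm}
This is \cite[Theorem 3.11]{LZLH}. There the norm of $u$ is printed over $\Omega_1$, but the proof starts from a bound for $|u|$ in all of $R^n$, so it uses the norm over $\Omega$. The two agree if $\Omega\subset B_1$.

In general the norm over $\Omega_1$ does not suffice. Let $\Omega$ be the union of $B(3e_1,1)$ and the $t$-neighborhood of the segment $[te_1,3e_1]$, with $t$ small. Since $\Omega\subset\{x_1>0\}$, (H3) holds uniformly in $t$. Let $u$ be the solution with $f=\chi_{B(3e_1,1)}$ and $g=0$. In any dimension, the fractional Laplacian of $(R^2-|x|^2)_+^{s/2}$ in $B_R$ is a positive constant independent of $R$ \cite{Getoor}. Let $\zeta\geq0$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Comparison in $B_4$ and then in $\Omega\cap\{x_1<2\}$ gives
\begin{equation*}
u\leq C\zeta(x_1)+C'(t^2-x_2^2)_+^{s/2}.
\end{equation*}
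Comparison in $B(3e_1,1)$ and then in $B(te_1,t)$ gives
\begin{equation*}
u\geq c(1-|x-3e_1|^2)_+^{s/2}+c'(t^2-|x-te_1|^2)_+^{s/2}.
\end{equation*}
The constants do not depend on $t$. So $u(te_1)$ and $\|u\|_{L^\infty(\Omega_1)}$ are both comparable to $t^s$, and $u(te_1)\leq Ct^\beta\|u\|_{L^\infty(\Omega_1)}$ fails as $t\to0$.
\end{remark}

\section{Solvability of the Dirichlet problem for the Laplace equation}\label{S4}

The remaining result of \cite{LZLH} can also be proved without induction. We assemble a barrier from all scales, in the spirit of Ancona \cite{Ancona}. For bounded $g$, the Perron solution is the supremum of all subharmonic functions whose upper limits on $\partial\Omega$ are at most $g$. It is harmonic, and it lies below every superharmonic function whose lower limits on $\partial\Omega$ are at least $g$ (see \cite[Chapter 6]{AG}). Let $\omega_g(r)=\sup_{\partial\Omega\cap\bar B_r}|g-g(0)|$.

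\begin{theorem}
Assume (H4). Let $g$ be bounded on $\partial\Omega$ and continuous at $0$. Then the Perron solution satisfies $|u(x)-g(0)|\leq\omega(|x|)$ in $\Omega_1$, where the modulus $\omega$ depends only on $n$, $\omega_g$ and the quantities in (H4).
\end{theorem}

\begin{proof}
Let $\varphi_k$ be the Poisson integral in $B_{r_k}$ of the indicator function of $\partial B_{r_k}\cap\Omega^c$, extended by zero. It is nonnegative and tends to zero at $\partial B_{r_k}\cap\Omega$, so it is subharmonic in $\Omega$. Put $a_k=\varphi_k(0)$. Then (H4) says that $\sum a_k=\infty$. Since $0\leq\varphi_k\leq1$, we have $|\varphi_k(x)-a_k|\leq C(n)|x|/r_k$ in $B_{r_k}$. The sum of these errors over all $k$ with $r_k>|x|$ is at most $b=C(n)/(1-\tau_2)$.

For $j\leq m$, set
\begin{equation*}
\sigma=\sum_{k=j}^ma_k,\qquad W=1-\frac1{\sigma+b}\sum_{k=j}^m\varphi_k.
\end{equation*}
Then $W$ is nonnegative and superharmonic in $\Omega$, $W=1$ outside $B_{r_j}$, and $W\leq2b/(\sigma+b)$ in $\Omega_{r_m}$. Let $L=\sup\omega_g$. Comparing $u$ with $g(0)\pm(\omega_g(r_j)+LW)$, we obtain
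\begin{equation*}
|u-g(0)|\leq\omega_g(r_j)+\frac{2bL}{\sigma+b}\quad\text{in }\Omega_{r_m}.
\end{equation*}
Let $\omega(t)$ be the infimum of the right side over all $j\leq m$ with $r_m>t$. Taking first $j$ and then $m$ large shows that $\omega(t)\to0$ as $t\to0$.
\end{proof}

In particular, if (H4) holds at every boundary point, then the Dirichlet problem has a solution for every continuous $g$, and it is unique by the maximum principle.

\end{document}
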